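\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sobolev norms for Hardy operators: the exact range]{The exact range of the equivalence of $L^p$-Sobolev norms for Hardy operators in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

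\begin{abstract}
Let $L_\lambda$ be the Dirichlet Laplacian or the regional fractional Laplacian of order $\alpha$ in a half-space, plus the potential $\lambda x_d^{-\alpha}$, and let $\sigma$ be its boundary exponent. Bui and Merz compared the norms $\|L_\lambda^{s/2}u\|_p$ and $\|L_0^{s/2}u\|_p$ of test functions when $s\le2$ and $\alpha s/2-1/p$ lies below a boundary exponent. We show that the comparison continues beyond this threshold and can fail only at the resonances $\alpha s/2-1/p\in\{\sigma,\sigma+\alpha,\sigma+2\alpha,\dots\}$. We obtain a necessary and sufficient condition for every pair of coupling constants, including attractive and critical ones, in every dimension. It covers all $s>0$ if $\alpha=2$, and all $s<2+2/(\alpha p)$ if $\alpha<2$; beyond this bound the norms are in general infinite. We also determine, for all $s>0$, when the Riesz transform $L_0^{s/2}L_\lambda^{-s/2}$ is bounded on $L^p$. No heat kernel bounds are used.
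\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the problem and main result}

Let $d\in\N$ and $\alpha\in(0,2]$, and write $x=(x',x_d)$ for the points of $\R^d_+=\R^{d-1}\times(0,\infty)$. This paper is about the Hardy operators
\[
 L_\lambda=(-\Delta)^{\alpha/2}_{\R^d_+}+\lambda x_d^{-\alpha}\qquad\text{in }L^2(\R^d_+).
\]
For $\alpha<2$ they are defined by closing the quadratic form
\[
 \frac{\cA_d}{2}\iint_{\R^d_+\times\R^d_+}\frac{|u(x)-u(y)|^2}{|x-y|^{d+\alpha}}\,dx\,dy+\lambda\int_{\R^d_+}\frac{|u|^2}{x_d^\alpha}\,dx,
 \qquad \cA_d=\frac{\alpha2^{\alpha-1}\Gamma(\frac{d+\alpha}2)}{\pi^{d/2}\Gamma(1-\frac\alpha2)},
\]
on $C_c^\infty(\R^d_+)$. For $\alpha=2$ the first term is replaced by $\int|\nabla u|^2$.

Put $M=\alpha$ if $\alpha<2$ and $M=\infty$ if $\alpha=2$. For $-1<\re z<M$ let
\begin{equation}\label{eq:C}
 C(z)=\cA_1\int_0^1\frac{(t^z-1)(1-t^{\alpha-1-z})}{(1-t)^{1+\alpha}}\,dt\ \ (\alpha<2),\qquad C(z)=z(z-1)\ \ (\alpha=2).
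\end{equation}
Then, pointwise,
\begin{equation}\label{eq:powers}
 L_\lambda x_d^z=(\lambda-C(z))\,x_d^{z-\alpha};
\end{equation}
see \cite{BBC03} and \cite[Appendix A]{FM23}. By the sharp Hardy inequality, due to Bogdan and Dyda \cite{BD11} for $\alpha<2$, the form is nonnegative exactly when $\lambda\ge\lambda_*:=C(\frac{\alpha-1}2)$. For such $\lambda$ there is a unique $\sigma=\sigma_\lambda\in[\frac{\alpha-1}2,M)$ with $C(\sigma)=\lambda$. In particular $\sigma_0=(\alpha-1)_+$.

Extending the $L^2$ result of Frank and Merz \cite{FM23}, Bui and Merz \cite[Theorem 1.1]{BM26} proved that, for $u\in C_c^\infty(\R^d_+)$ and $1<p<\infty$,
\begin{alignat}{2}
 \|L_0^{s/2}u\|_p&\lesssim\|L_\lambda^{s/2}u\|_p&\qquad&\text{if }\ \tfrac1p>\tfrac{\alpha s}2-\sigma_\lambda,\label{eq:BMa}\\
 \|L_\lambda^{s/2}u\|_p&\lesssim\|L_0^{s/2}u\|_p&&\text{if }\ \tfrac1p>\tfrac{\alpha s}2-(\alpha-1)_+.\label{eq:BMb}
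\end{alignat}
They assume that $0<s\le2$, that $s<2d/\alpha$, and that $\lambda\ge0$ if $\alpha<2$. Here and below, $\lesssim$ and $\simeq$ denote one- and two-sided bounds with constants depending only on the fixed parameters. Our aim is to decide exactly when such inequalities hold.

We call $p\in(1,\infty)$ \emph{admissible} for $\lambda$ if
\[
 -\sigma_\lambda<\tfrac1p<1+\sigma_\lambda .
\]
Every $p$ is admissible unless $\alpha<1$ and $\lambda<0$. We shall see that $L_\lambda$ has a sectorial realization in $L^p$ exactly for the admissible $p$. The domain of its power of order $a$ is denoted by $\dom_pL_\lambda^a$; see Section~\ref{s:calculus}. Finally, we set
\[
 \tau:=\frac{\alpha s}2-\frac1p,\qquad E_\lambda:=\{\sigma_\lambda,\ \sigma_\lambda+\alpha,\ \sigma_\lambda+2\alpha,\dots\}.
\]

\begin{thm}\label{main}
Let $d\in\N$, $\alpha\in(0,2]$ and $\lambda\ge\lambda_*$. Let $p$ be admissible for $\lambda$, and let $s>0$ satisfy $\tau<M$. Then $C_c^\infty(\R^d_+)\subset\dom_pL_\lambda^{s/2}$, and the following hold.
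\begin{enumerate}[\rm(a)]
\item Let $\mu\ge\lambda_*$, and let $p$ also be admissible for $\mu$. The inequality
\begin{equation}\label{eq:main}
 \|L_\mu^{s/2}u\|_{L^p(\R^d_+)}\lesssim\|L_\lambda^{s/2}u\|_{L^p(\R^d_+)}
\end{equation}
holds for all $u\in C_c^\infty(\R^d_+)$ if and only if $\tau\notin E_\lambda\setminus E_\mu$.
\item One has $\|L_\lambda^{s/2}u\|_{L^p(\R^d_+)}\lesssim\|(-\Delta)^{\alpha s/4}u\|_{L^p(\R^d)}$ for all $u\in C_c^\infty(\R^d_+)$. Each of the inequalities
\begin{align*}
 \|(-\Delta)^{\alpha s/4}u\|_{L^p(\R^d)}&\lesssim\|L_\lambda^{s/2}u\|_{L^p(\R^d_+)},\\
 \|x_d^{-\alpha s/2}u\|_{L^p(\R^d_+)}&\lesssim\|L_\lambda^{s/2}u\|_{L^p(\R^d_+)}
\end{align*}
holds for all $u\in C_c^\infty(\R^d_+)$ if and only if $\tau\notin E_\lambda$.
\end{enumerate}
\end{thm}

If $s\le2$ then $\tau<\alpha$, and if $\sigma_\lambda\ge0$ then $\sigma_\lambda$ is the only point of $E_\lambda$ that can lie below $\alpha$. In the setting of \cite{BM26} we therefore obtain the following statement.

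\begin{cor}\label{cor}
Let $\lambda>0$ if $\alpha<2$, and $0\ne\lambda\ge-1/4$ if $\alpha=2$. Let $d\in\N$, $1<p<\infty$ and $0<s\le2$. Then the inequality in \eqref{eq:BMa} holds if and only if $\frac1p\neq\frac{\alpha s}2-\sigma_\lambda$, and the inequality in \eqref{eq:BMb} holds if and only if $\frac1p\ne\frac{\alpha s}2-(\alpha-1)_+$.
\end{cor}

The threshold in \eqref{eq:BMa} turns out to govern the Riesz transforms. We say that $L_\mu^{s/2}L_\lambda^{-s/2}$ is \emph{bounded on $L^p$} if $\dom_pL_\lambda^{s/2}\subset\dom_pL_\mu^{s/2}$ and \eqref{eq:main} holds on all of $\dom_pL_\lambda^{s/2}$.

\begin{thm}\label{riesz}
Let $\lambda,\mu\ge\lambda_*$, let $p$ be admissible for both, and let $s>0$. If $\sigma_\lambda\notin E_\mu$, then $L_\mu^{s/2}L_\lambda^{-s/2}$ is bounded on $L^p$ if and only if $\tau<\sigma_\lambda$. If $\sigma_\lambda\in E_\mu$, it is bounded whenever $\tau<M$.

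In particular, for $\lambda\ne0$, the operator $L_0^{s/2}L_\lambda^{-s/2}$ is bounded on $L^p$ if and only if $\tau<\sigma_\lambda$, or $\alpha=2$ and $\sigma_\lambda\in\{3,5,7,\dots\}$.
\end{thm}

\subsection{Comments on Theorem \ref{main}}

\noindent(1) The two standing assumptions, admissibility and $\tau<M$, ensure that the operators act in $L^p$ and that the norms are finite. Neither can be dropped.

\begin{prop}\label{sharp}
Let $\lambda\ge\lambda_*$ and $1<p<\infty$.
\begin{enumerate}[\rm(a)]
\item If $p$ is not admissible, then $(1+L_\lambda)^{-1}$ is not bounded on $L^p(\R^d_+)$.
\item Let $p$ be admissible, $\alpha<2$, $0\notin E_\lambda$ and $\tau\ge\alpha$. Then $\dom_pL_\lambda^{s/2}$ contains no nonnegative $u\in C_c^\infty(\R^d_+)$ other than $0$.
\end{enumerate}
\end{prop}

For the coupling constants treated in \cite{BM26}, Theorem~\ref{main} thus settles the comparison of $L_\lambda$ with $L_0$ for all $s>0$ and $1<p<\infty$ for which both norms are finite on test functions. The same is true for every other $\lambda\ge\lambda_*$ and admissible $p$, with one exception. If $\alpha\le1/3$, there are finitely many $\lambda<0$ with $0\in E_\lambda$, and for these we do not treat $\tau\ge\alpha$.

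\medskip\noindent(2) The comparison of Sobolev norms for Hardy operators goes back to Killip, Miao, Visan, Zhang and Zheng \cite{KMVZZ18}, who considered a point singularity. Fractional versions are in \cite{FMS21,Mer21,BD23}. In the half-space, the closest results are \cite{FM23,BM26}. Both rely on heat kernel bounds. For $\alpha<2$ and $\lambda<0$ they are conditional on such bounds, which Jakubowski and Maciocha \cite{JM25} proved for $d=1$.

Under the assumptions of \eqref{eq:BMa}, the sufficiency of $\tau<\sigma_\lambda$ in the last part of Theorem~\ref{riesz} is \cite[Corollary 1.2]{BM26}. For $p=2$, Frank and Merz showed that the domains of $L_\lambda^{s/2}$ and $L_0^{s/2}$ differ once $\tau\ge\min\{\sigma_\lambda,\sigma_0\}$, assuming $\alpha<3/2$ if $d=1$. By Theorem~\ref{main}, the norms nevertheless remain equivalent on test functions away from the resonances.

\medskip\noindent(3) For second order differential operators, isolated exceptional parameters are familiar from Rellich inequalities \cite{MSS15} and from the domains of Bessel operators \cite{DG21}. When $\alpha=s=2$, Metafune, Negro and Spina \cite{MNS22} separated the normal and tangential parts of $L_\lambda$ by an operator-valued multiplier theorem, and deduced Rellich inequalities from the one-dimensional ones. We claim no novelty for that case, and we adopt their strategy. For $\alpha<2$, however, $L_\lambda$ is not the sum of a normal and a tangential operator. The fibre operators that arise instead are mentioned in \cite{FM23}, but are not used there for lack of heat kernel bounds. Tangential estimates for the regional fractional Laplacian were obtained by other means in \cite{KSSY22}.

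\medskip\noindent(4) On the half-line we diagonalize the operator by solving a difference equation in the Mellin variable. This idea is known from the theory of stable and self-similar Markov semigroups \cite{KK18,PS18,PS23}, and our function $W$ is of the type of a quotient of Bernstein-gamma functions. For Hardy operators with a point singularity, Mellin methods are used in \cite{MSZ23,XYZ26}. We give a direct construction, which includes the critical coupling.

\subsection{Layout of the proofs of Theorems \ref{main} and \ref{riesz}}

We abbreviate $a=s/2$ and $\kappa=\alpha a$, so that $\tau=\kappa-1/p$, and we drop the index $\lambda$ when it is fixed. The operator $L_\lambda$ for $d=1$ is denoted by $\ell=\ell_\lambda$. We write $\langle t\rangle=1+|t|$.

\subsubsection{Estimates on the half-line}
Up to the factor $x^{-\kappa}$, the operator $\ell^a$ is a Mellin multiplier, and the points of $E_\lambda$ are zeros of its symbol. This leads to the next theorem.

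\begin{thm}\label{halfline}
\begin{enumerate}[\rm(a)]
\item The operator $\ell$ is injective, and $\|\ell^{it}\|_{p\to p}\lesssim\langle t\rangle^3$ for $t\in\R$ and admissible $p$.
\item Theorem~\ref{main} holds for $d=1$.
\item For $j=1,2$, let $\ell_j$ be a Hardy operator of order $\alpha_j$ on $\R_+$, with associated $E_j$ and $M_j$. Let $p$ be admissible for both, let $\kappa>0$, and suppose that $\tau=\kappa-1/p<\min\{M_1,M_2\}$. If $E_1\cap(-\infty,\tau]\subset E_2$, then
\[
 \dom_p\ell_1^{\kappa/\alpha_1}\subset\dom_p\ell_2^{\kappa/\alpha_2}\quad\text{and}\quad\|\ell_2^{\kappa/\alpha_2}u\|_p\lesssim\|\ell_1^{\kappa/\alpha_1}u\|_p .
\]
Otherwise, some $u\in\bigcap_{b>0}\dom_p\ell_1^b$ does not belong to $\dom_p\ell_2^{\kappa/\alpha_2}$.
\end{enumerate}
\end{thm}

\subsubsection{Separation of variables}
For $d\ge2$ we let $\ell$ act in the variable $x_d$, and we put $|D'|=(-\Delta_{x'})^{1/2}$. The following result holds at the resonances too.

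\begin{thm}\label{separation}
Let $d\ge2$, $\lambda\ge\lambda_*$, and let $p$ be admissible. Then $L$ has a sectorial realization in $L^p(\R^d_+)$. If $a>0$ and $\tau<M$, then $\dom_pL^a=\dom_p\ell^a\cap\dom_p|D'|^\kappa$, and on this space
\[
 \|L^au\|_p\simeq\|\ell^au\|_p+\||D'|^\kappa u\|_p .
\]
\end{thm}

\subsection{Proofs of Theorems \ref{main} and \ref{riesz}}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{halfline}(b) we may assume $d\ge2$. That theorem also shows that test functions lie in $\dom_p\ell^a$, so they lie in $\dom_pL^a$ by Theorem~\ref{separation}. The Marcinkiewicz multiplier theorem gives
\[
 \|(-\Delta)^{\kappa/2}u\|_{L^p(\R^d)}\simeq\||D_d|^\kappa u\|_{L^p(\R^d)}+\||D'|^\kappa u\|_{L^p(\R^d)} .
\]
By this and Theorem~\ref{separation}, each inequality in Theorem~\ref{main} follows from its one-dimensional version by integration over $x'$.

Conversely, suppose that one of the inequalities holds in dimension $d$. Apply it to $\epsilon^{(d-1)/p}\varphi(\epsilon x')v(x_d)$, where $\varphi\neq0$ and $v$ are test functions. The tangential term is $O(\epsilon^\kappa)$, and the other terms do not depend on $\epsilon$. Letting $\epsilon\to0$ gives the one-dimensional version.
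\end{proof}

\begin{proof}[Proof of Theorem~\ref{riesz}]
The inclusion $E_\lambda\cap(-\infty,\tau]\subset E_\mu$ holds if and only if $\tau<\sigma_\lambda$ or $\sigma_\lambda\in E_\mu$. So the positive assertions follow from Theorems~\ref{halfline}(c) and~\ref{separation}.

Now let $\sigma_\lambda\notin E_\mu$, and define $b>0$ by $\alpha b-1/p=\sigma_\lambda$. Take the function given by Theorem~\ref{halfline}(c) for $\kappa=\alpha b$, and multiply it by a nonzero test function of $x'$ if $d\ge2$. By Theorem~\ref{separation},
\begin{equation}\label{eq:noninclusion}
 \dom_pL_\lambda^{b'}\not\subset\dom_pL_\mu^b\qquad\text{whenever }\sigma_\lambda\le\alpha b'-1/p<M.
\end{equation}
This excludes boundedness for $\sigma_\lambda\le\tau<M$. If $\tau\ge M$, fix $b'>b$ as in \eqref{eq:noninclusion}. Boundedness and \eqref{eq:realint} below would give
\[
 \dom_pL_\lambda^{b'}\subset(L^p,\dom_pL_\lambda^a)_{b'/a,\infty}\subset(L^p,\dom_pL_\mu^a)_{b'/a,\infty}\subset\dom_pL_\mu^b,
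\]
which contradicts \eqref{eq:noninclusion}.

For the last assertion, note that $E_0\cap(-\infty,M)=\{\sigma_0\}$ if $\alpha<2$, while $E_0=\{1,3,5,\dots\}$ if $\alpha=2$.
\end{proof}

\subsection*{Organization}
Section~\ref{s:calculus} collects tools from functional calculus. In Section~\ref{s:diag} we diagonalize $\ell$. Theorem~\ref{halfline} is proved in Section~\ref{s:halfline}, Theorem~\ref{separation} in Section~\ref{s:separation}, and Proposition~\ref{sharp} in Section~\ref{s:sharp}.

\section{Functional calculus in $L^p$}\label{s:calculus}

In this section $1<p<\infty$, and $T\ge0$ is self-adjoint in $L^2(\Omega)$.

\subsection{Fractional powers}
We call $T$ \emph{$p$-sectorial} if $\sup_{r>0}\|r(T+r)^{-1}\|_{p\to p}<\infty$. In that case $r(T+r)^{-1}\to1$ weakly in $L^p$ as $r\to\infty$. Hence the extended resolvents belong to a densely defined sectorial operator $T_p$, and we put $\dom_pT^a=\dom T_p^a$.

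We use the following standard facts \cite[Chapters 2, 3 and 6]{Haa06}. The spaces $\dom_pT^a=\dom_p(1+T)^a$ decrease as $a$ increases, the adjoint of $T_p^a$ is $T_{p'}^a$, and
\begin{gather}
 \dom_pT^{b+1}=\{u\in\dom_pT:\ T_pu\in\dom_pT^b\},\label{eq:iterate}\\
 \dom_pT^{b'}\subset(L^p,\dom_pT^a)_{b'/a,\infty}\subset\dom_pT^b\qquad(0<b<b'<a).\label{eq:realint}
\end{gather}

Fix an integer $n>a$. In both $L^2$ and $L^p$, the relation $f=T^au$ is equivalent to $(1+T)^{-n}f=T^a(1+T)^{-n}u$. By Balakrishnan's formula, the $L^2$ and $L^p$ versions of these two bounded operators agree on $L^2\cap L^p$. Moreover, $(1+T_p)^{-n}$ maps every dense subspace onto a core for $T_p^a$. It follows that
\begin{equation}\label{eq:graph}
 \operatorname{graph}T_p^a=\text{the closure of }\operatorname{graph}T^a\cap(L^p\times L^p)\text{ in }L^p\times L^p .
\end{equation}
We therefore usually omit the subscript $p$ on operators.

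\subsection{$R$-bounded families}
A family $\mathcal T$ of operators on $L^p(\Omega)$ is \emph{$R$-bounded} if
\[
 \Big\|\Big(\sum_j|T_jf_j|^2\Big)^{1/2}\Big\|_p\le C\,\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p
\]
for all finite collections $T_j\in\mathcal T$ and $f_j\in L^p$. This property is preserved under sums, products and strongly closed absolutely convex hulls. The $R$-bound of a union is at most the sum of the $R$-bounds. For $p=2$, the $R$-bound is the supremum of the norms. We need the following multiplier theorem.

\begin{thm}[\cite{Wei01,SW07}]\label{weis}
Let $m$ be a smooth map from $\R^n\setminus\{0\}$ to the bounded operators on $L^p(\R_+)$. If $\{|\xi|^{|\gamma|}\partial^\gamma m(\xi):\xi\ne0,\ |\gamma|\le n\}$ is $R$-bounded, then $m(D)$ is bounded on $L^p(\R^n;L^p(\R_+))$, with norm at most $C_{n,p}$ times the $R$-bound.
\end{thm}

The next lemma is a variant of a result of Cl\'ement and Pr\"uss \cite{CP01}. Its proof is the transference argument of Coifman and Weiss \cite{CW77}.

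\begin{lem}\label{calculus}
Let $T$ be injective with $\|T^{it}\|_{p\to p}\lesssim\langle t\rangle^N$ for some $N$. If $\frac d{dy}\varphi(e^y)$ is a Schwartz function, then $\{\varphi(rT):r>0\}$ is $R$-bounded on $L^p$. In particular, $T$ is $p$-sectorial and $\{e^{-tT}:t>0\}$ is $R$-bounded.
\end{lem}

\begin{proof}
Given $r_1,\dots,r_n>0$, let $U(t)(f_j)=(r_j^{it}T^{it}f_j)$ on $X=L^p(\Omega;\C^n)$. By the Marcinkiewicz--Zygmund theorem, $\|U(t)\|\lesssim\langle t\rangle^N$ uniformly in $n$ and the $r_j$.

Fix an even $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$. The derivative of $y\mapsto\mathrm{p.v.}\int\chi(t)e^{ity}\,dt/t$ is a Schwartz function with nonzero integral. Hence
\[
 \varphi(e^y)=c_0+c_1\,\mathrm{p.v.}\!\int\chi(t)e^{ity}\,\frac{dt}t+\int\psi(t)e^{ity}\,dt
\]
for some Schwartz function $\psi$. The first and last terms give uniformly bounded operators on $X$.

For the middle term let $k_\epsilon(t)=\one_{|t|>\epsilon}\chi(t)/t$ and $F(y)=\one_{|y|\le2}U(y)f$. For $|y|\le1$ we have
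\[
 \int k_\epsilon(t)U(t)f\,dt=U(-y)\int k_\epsilon(t)F(y+t)\,dt .
\]
Convolution with $k_\epsilon$ is bounded on $L^p(\R;X)$, uniformly in $\epsilon$ and $n$. Taking norms in $L^p((-1,1);X)$, we see that the left side has norm $\lesssim\|f\|_X$. Now let $\epsilon\to0$, using the spectral theorem and Fatou's lemma.
\end{proof}

\section{Diagonalization of the Hardy operator on the half-line}\label{s:diag}

\subsection{A difference equation}
Let $h=\frac{\alpha-1}2$, $\nu=\sigma-h\ge0$ and $\Psi(w)=\lambda-C(h+w)$. If $\alpha=2$, then $\Psi(w)=\nu^2-w^2$. If $\alpha<2$, the numerator in \eqref{eq:C} at $z=h+w$ equals $t^h(t^w+t^{-w}-2)-(1-t^h)^2$. Expanding $(1-t)^{-1-\alpha}=\sum_nc_nt^n$, we find
\begin{equation}\label{eq:Psi}
 \Psi(w)=\lambda-\lambda_*-\sum_{n\ge0}\frac{a_nw^2}{b_n^2-w^2},\qquad b_n=n+\frac{\alpha+1}2,\quad a_n=\frac{2\cA_1c_n}{b_n}\simeq\langle n\rangle^{\alpha-1}.
\end{equation}
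In both cases $\Psi$ is even and meromorphic in $\C$, and for real $\eta\ne0$
\begin{equation}\label{eq:Psibounds}
 0<\Psi(i\eta)\le\lambda-\lambda_*+C\eta^2,\qquad \Psi(i\eta)\simeq|\eta|^\alpha\ \text{ if }|\eta|\ge1 .
\end{equation}

\begin{prop}\label{W}
There is a meromorphic function $W$ on $\C$, all of whose zeros and poles are real, with the following properties.
\begin{enumerate}[\rm(a)]
\item $W(z)W(-1-z)=1$. For $\eta\in\R$ one has $|W(-\frac12+i\eta)|=1$ and $|W(h+i\eta)|^2=\Psi(i\eta)$.
\item $W$ is holomorphic in the strip $-1-\sigma<\re z<M$. Its zeros in this strip are simple, and they are the points of $E_\lambda\cap(-\infty,M)$.
\item For $c$ in a bounded subset of $\R$ and $|\eta|\ge1$,
\[
 |W(c+i\eta)|\simeq|\eta|^{c+1/2},\qquad|(\log W)''(c+i\eta)|\lesssim|\eta|^{-1}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\omega$ be the indicator function of $\{r>0:\Psi(r)<0\}\subset\R$. It coincides with $\one_{(\nu,\infty)}$ on $(-\infty,M-h)$. We claim that
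\begin{equation}\label{eq:logPsi}
 (\log\Psi)''(w)=-2\int\omega(r)\Big(\frac1{(r+w)^3}+\frac1{(r-w)^3}\Big)dr,\qquad w\notin\R .
\end{equation}
This is immediate for $\alpha=2$. For $\alpha<2$, formula \eqref{eq:Psi} shows that $\Psi(w)=f(-w^2)$ with a complete Bernstein function $f$. Such a function satisfies
\[
 \log f(v)=\text{const}+\int_0^\infty\Big(\frac t{1+t^2}-\frac1{t+v}\Big)\frac{\arg f(-t+i0)}\pi\,dt;
\]
see \cite[Theorem 6.10]{SSV12}. Here $\arg f(-r^2+i0)=\pi\omega(r)$ for almost every $r>0$. Substituting $t=r^2$ and differentiating twice gives \eqref{eq:logPsi}.

Put
\[
 N(r)=\sum_{k\ge0}\omega\big(r-\tfrac\alpha2-k\alpha\big).
\]
This is an integer-valued step function with locally finitely many jumps. It vanishes for $r<\nu+\frac\alpha2=\sigma+\frac12$, it satisfies $N(r)\lesssim\langle r\rangle$, and
\begin{equation}\label{eq:N}
 N(r+\tfrac\alpha2)-N(r-\tfrac\alpha2)=\omega(r).
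\end{equation}
With $\beta\in\R$ to be chosen, define
\[
 V(\zeta)=\exp\Big(\beta\zeta+\int_0^\infty N(r)\Big(\frac1{r+\zeta}-\frac1{r-\zeta}+\frac{2\zeta}{r^2}\Big)dr\Big),\qquad\zeta\notin\R .
\]
The integrand is $O(r^{-3})$. The integral over $(0,R)$ contributes to $V$ a rational function times an exponential, and the remaining integral is holomorphic for $|\zeta|<R$. So $V$ is meromorphic in $\C$, with $V(0)=1$, and its order of vanishing at $r>0$ is the jump $N(r+)-N(r-)$. Also $V(-\zeta)=1/V(\zeta)$ and $V(\bar\zeta)=\overline{V(\zeta)}$.

Let $W(z)=V(z+\frac12)$. Below $M+\frac12$, the function $N$ jumps by $1$ at the points $\sigma+\frac12+k\alpha$ and nowhere else. This proves (b) and the first two identities in (a).

Next,
\begin{equation}\label{eq:logV}
 (\log V)''(\zeta)=2\int N(r)\Big(\frac1{(r+\zeta)^3}-\frac1{(r-\zeta)^3}\Big)dr .
\end{equation}
By \eqref{eq:logPsi}, \eqref{eq:N} and \eqref{eq:logV}, the logarithm of
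\[
 \frac{V(w+\frac\alpha2)}{V(w-\frac\alpha2)\Psi(w)}=\frac{V(\frac\alpha2+w)V(\frac\alpha2-w)}{\Psi(w)}
\]
is affine in the upper half-plane. This quotient is meromorphic and even, so it is constant. It is positive on the imaginary axis, so we can choose $\beta$ to make it equal to $1$. This completes (a).

Finally, let $\zeta=c+i\eta$ with $c$ bounded and $|\eta|\ge1$. Then $|r\pm\zeta|\gtrsim r+|\eta|$ for $r>0$, and \eqref{eq:logV} gives the second bound in (c). The function $\phi(c)=\log|V(c+i\eta)|$ therefore satisfies $|\phi''|\lesssim1$. By (a) and \eqref{eq:Psibounds}, we have $\phi(0)=0$ and $\phi(\frac\alpha2)=\frac\alpha2\log|\eta|+O(1)$. Hence $\phi(c)=c\log|\eta|+O(1)$, which is the first bound.
\end{proof}

\subsection{A transform of Hankel type}
We normalize the Mellin transform by $\cM u(z)=\int_0^\infty x^{-z-1}u(x)\,dx$. With $(c)$ denoting the line $\re z=c$, the inversion and Parseval formulas are
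\[
 u(x)=\frac1{2\pi i}\int_{(c)}\cM u(z)x^z\,dz,\qquad\int_0^\infty uv\,dx=\frac1{2\pi i}\int_{(c)}\cM u(z)\,\cM v(-1-z)\,dz .
\]
The isometry $Q_p:L^p(\R_+)\to L^p(\R)$ given by $Q_pu(y)=e^{y/p}u(e^y)$ satisfies $\widehat{Q_pu}(\eta)=\cM u(-\frac1p+i\eta)$. By Proposition~\ref{W}(a), the formula
\[
 \cM(\cH u)(-1-z)=W(z)\,\cM u(z),\qquad\re z=-\tfrac12,
\]
defines a unitary operator $\cH$ on $L^2(\R_+)$ with $\cH^2=1$.

Let $\cS$ be the space of smooth functions on $\R_+$ whose derivatives of all orders are $O(x^n)$ for every $n\in\mathbb Z$, and let $\cD=\cH\cS$. For $u=\cH\varphi\in\cD$ we have
\begin{equation}\label{eq:D}
 \cM u=g/W,\qquad g(z)=\int_0^\infty x^z\varphi(x)\,dx .
\end{equation}
Here $g$ ranges over all entire functions that decrease rapidly in vertical strips. All contour shifts below are justified by such rapid decrease and Proposition~\ref{W}(c).

\begin{prop}\label{diag}
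One has $\ell=\cH x^\alpha\cH$.
\end{prop}

\begin{proof}
Let $T=\cH x^\alpha\cH$ and $v\in C_c^\infty(\R_+)$. In the formula
\[
 \cH v(x)=\frac1{2\pi i}\int_{(-1/2)}W(z)\cM v(z)x^{-1-z}\,dz
\]
we move the contour to $(h)$. Plancherel's theorem then gives
\begin{equation}\label{eq:form}
 \|T^{1/2}v\|_2^2=\|x^{\alpha/2}\cH v\|_2^2=\frac1{2\pi}\int_\R\Psi(i\eta)|\cM v(h+i\eta)|^2\,d\eta .
\end{equation}
By Mellin inversion on $(h)$ and \eqref{eq:powers}, the right side equals $\langle v,\ell v\rangle$. It remains to show that $C_c^\infty(\R_+)$ is a form core for $T$. Since $\cD$ is one, it suffices to approximate a given $u\in\cD$.

Write $\tilde v(y)=e^{-hy}v(e^y)$. By \eqref{eq:Psibounds} and \eqref{eq:form}, test functions satisfy
\begin{equation}\label{eq:formbound}
 \|T^{1/2}v\|_2^2\le(\lambda-\lambda_*)\|\tilde v\|_{L^2(\R)}^2+C\|\tilde v'\|_{L^2(\R)}^2 .
\end{equation}
Inverting \eqref{eq:D} on $(-\frac12)$ and on $(\sigma+\epsilon)$, with $\epsilon>0$ small, we obtain
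\begin{equation}\label{eq:asympt}
 u(x)=O(x^{-1/2}),\qquad u(x)=-\frac{g(\sigma)}{W'(\sigma)}\,x^\sigma+O(x^{\sigma+\epsilon}).
\end{equation}
Both formulas remain valid after applying $x\partial_x$. Hence $\tilde u$ is bounded and $\tilde u'\in L^2$. If $\lambda>\lambda_*$, then $\sigma>h$ and also $\tilde u\in L^2$.

Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$, and let $u_n=\chi(n^{-1}\log x)u$. Then $u_n\to u$ in $L^2(\R_+)$. Since $\|n^{-1}\chi'(\cdot/n)\tilde u\|_2=O(n^{-1/2})$, the bound \eqref{eq:formbound} shows that $(T^{1/2}u_n)$ is a Cauchy sequence. So $u_n\to u$ in the form norm.
\end{proof}

It follows that $\ell$ is injective and that
\begin{equation}\label{eq:shift}
 W(z)\,\cM(\ell^wu)(z)=(W\cM u)(z+\alpha w).
\end{equation}
This holds for $u\in\cD$ and $w\in\C$. On $\re z=-\frac12$ it also holds for $u\in L^2$ and $w\in i\R$.

\section{Proof of the estimates on the half-line (Theorem \ref{halfline})}\label{s:halfline}

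Admissibility of $p$ means that $-1-\sigma<-1/p<\sigma$. So the line $(-\frac1p)$ lies in the strip where $W$ has neither zeros nor poles. The exponent $p'$ is then admissible too.

\subsection{Imaginary powers}
\begin{proof}[Proof of Theorem~\ref{halfline}(a)]
For $u\in C_c^\infty(\R_+)$ we use \eqref{eq:shift} with $w=it$ and move the inversion contour to $(-\frac1p)$. This gives
\[
 Q_p\ell^{it}u=n_t(D)\,Q_p(x^{-i\alpha t}u),\qquad n_t(\eta)=\frac{W(-\frac1p+i\eta+i\alpha t)}{W(-\frac1p+i\eta)} .
\]
Proposition~\ref{W}(c) and the inequality $\langle\eta\rangle\le\langle\eta+r\rangle\langle r\rangle$ yield
\[
 |n_t(\eta)|\lesssim\langle t\rangle^{1/2},\qquad\Big|\frac{n_t'(\eta)}{n_t(\eta)}\Big|\lesssim\int_{|r|\le\alpha|t|}\frac{dr}{\langle\eta+r\rangle}\lesssim\frac{\langle t\rangle^2}{\langle\eta\rangle}.
\]
The claim follows from Mikhlin's theorem.
\end{proof}

By Lemma~\ref{calculus}, $\ell$ is $p$-sectorial. The space $Q_p\cD$ consists of Schwartz functions and is translation invariant. It contains a function whose Fourier transform has no zeros, as we see by taking $g(z)=e^{z^2}$. Hence $\cD$ is dense in $L^p$. Since $(1+\ell)^{-1}\cD=\cD$, the space $\cD$ is a core for $\ell^a$ in $L^p$ for every $a>0$.

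\subsection{The domains of the powers}
Let $\cC_p$ be the class of functions $u(x)=\frac1{2\pi i}\int_{(-1/p)}F(z)x^z\,dz$ with $F$ as follows. It is meromorphic in a half-plane $\re z>-\frac1p-\epsilon$, its poles lie in $(-\frac1p,\infty)$, and it decreases rapidly as $|\im z|\to\infty$ in vertical strips. We write $F=\cM u$. The class $\cC_p$ is contained in $L^p$, and it contains $C_c^\infty(\R_+)$ and $\cD$.

\begin{lem}\label{domain}
Let $p$ be admissible, $a>0$ and $u\in\cC_p$. Then $u\in\dom_p\ell^a$ if and only if $W\cM u$ has no pole in $(-\frac1p,\tau]$. In that case
\begin{equation}\label{eq:mellinpower}
 \cM(\ell^au)(z)=\frac{(W\cM u)(z+\kappa)}{W(z)},\qquad\re z=-\tfrac1p .
\end{equation}
\end{lem}

\begin{proof}
Let $v\in\cD$ with $\cM v=g/W$. By Parseval's formula, \eqref{eq:shift} and Proposition~\ref{W}(a),
\begin{equation}\label{eq:pairing}
 \int u\,\ell^av\,dx=\frac1{2\pi i}\int_{(-1/p)}(W\cM u)(z)\,g(\kappa-1-z)\,dz .
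\end{equation}
Suppose that there is no pole in $(-\frac1p,\tau]$. Move the contour to $(\tau)$ and replace $z$ by $z+\kappa$. Since $g(-1-z)=\cM v(-1-z)/W(z)$, the result is $\int fv\,dx$, where $f\in L^p$ has the right side of \eqref{eq:mellinpower} as its Mellin transform. The space $\cD$ is a core for $\ell^a$ in $L^{p'}$, and $\ell$ commutes with complex conjugation. Hence $u\in\dom_p\ell^a$ and $\ell^au=f$.

Conversely, let $u\in\dom_p\ell^a$. Take $g(z)=e^{z^2}$ and $v_r(x)=r^{1/p'}v(rx)$. As $r\to\infty$ we have $v_r\to0$ weakly in $L^{p'}$, so
\[
 \int u\,\ell^av_r\,dx=\int(\ell^au)\,v_r\,dx\to0.
\]
Replacing $v$ by $v_r$ multiplies the integrand in \eqref{eq:pairing} by $r^{\tau-z}$. Moving the contour slightly to the right of $\tau$ gives
\[
 \int u\,\ell^av_r\,dx=\sum_jr^{\tau-z_j}P_j(\log r)+o(1).
\]
Here the $z_j$ are the poles of $W\cM u$ in $(-\frac1p,\tau]$, and the $P_j$ are nonzero polynomials. The sum tends to zero only if it is empty.
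\end{proof}

\subsection{Comparison of symbols}
For $\tau<M$ put
\[
 m_\lambda(\eta)=\frac{W(\tau+i\eta)}{W(-\frac1p+i\eta)},\qquad m_*(\eta)=\frac{\Gamma(1+\tau+i\eta)}{\Gamma(1-\frac1p+i\eta)} .
\]
By Proposition~\ref{W} and Stirling's formula, both functions are smooth on $\R$ and satisfy
\begin{equation}\label{eq:symbol}
 |m(\eta)|\simeq|\eta|^\kappa,\qquad|m'(\eta)|\lesssim|\eta|^{\kappa-1}\qquad(|\eta|\ge1).
\end{equation}
The function $m_*$ has no zeros, and neither does $m_\lambda$ if $\tau\notin E_\lambda$. If $\tau\in E_\lambda$, then $m_\lambda$ has exactly one zero, which is simple and lies at $\eta=0$.

\begin{proof}[Proof of Theorem~\ref{halfline}(b)]
Let $u\in C_c^\infty(\R_+)$ and $U=Q_p(x^{-\kappa}u)$, so that $U$ ranges over $C_c^\infty(\R)$. Since $\cM u$ is entire, Lemma~\ref{domain} shows that $u\in\dom_p\ell^a$ and
\[
 \|\ell_\lambda^au\|_p=\|m_\lambda(D)U\|_p .
\]
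Let $\partial^\kappa$ be the Riemann--Liouville derivative, whose Fourier symbol is $(i\eta)^\kappa$. It preserves support in $[0,\infty)$, and it maps $x_+^z$ to $\frac{\Gamma(1+z)}{\Gamma(1+z-\kappa)}x^{z-\kappa}$ on $\R_+$ for $\re z>-1$. The boundedness of the Hilbert transform and Mellin inversion on $(\tau)$ give
\[
 \||D|^\kappa u\|_{L^p(\R)}\simeq\|\partial^\kappa u\|_{L^p(\R_+)}=\|m_*(D)U\|_p .
\]
So every inequality in Theorem~\ref{main} takes the form
\begin{equation}\label{eq:twosymbols}
 \|m_2(D)U\|_p\lesssim\|m_1(D)U\|_p,\qquad U\in C_c^\infty(\R),
\end{equation}
with $m_1\in\{m_\lambda,m_*\}$ and $m_2\in\{m_\lambda,m_\mu,m_*,1\}$. It suffices to show that \eqref{eq:twosymbols} fails if and only if $m_1(0)=0\ne m_2(0)$.

Outside this case, $m_2/m_1$ is smooth on $\R$. By \eqref{eq:symbol} it satisfies Mikhlin's condition, so \eqref{eq:twosymbols} holds.

For the converse take $U_n=n^{-1/p}\chi(\cdot/n)$ with $0\ne\chi\in C_c^\infty(\R)$. The functions $m_j(\eta/n)\hat\chi(\eta)$ converge to $m_j(0)\hat\chi$ in $L^1\cap H^1$. Their inverse Fourier transforms therefore converge in $L^\infty\cap L^1$, and
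\[
 \|m_j(D)U_n\|_p=\|m_j(D/n)\chi\|_p\to|m_j(0)|\,\|\chi\|_p.
\]
Thus \eqref{eq:twosymbols} fails if $m_1(0)=0\ne m_2(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{halfline}(c)]
Let $W_j$, $m_j$ and $\cD_j$ be the objects attached to $\ell_j$. For $u\in\cD_1$ we have $W_2\cM u=gW_2/W_1$. The quotient $W_2/W_1$ is free of poles in $(-\frac1p,\tau]$ exactly when $E_1\cap(-\infty,\tau]\subset E_2$.

If this inclusion fails, take $g(z)=e^{z^2}$ and apply Lemma~\ref{domain}. If it holds, the same lemma gives $\cD_1\subset\dom_p\ell_2^{\kappa/\alpha_2}$ and
\[
 Q_p\ell_2^{\kappa/\alpha_2}u=(m_2/m_1)(D)\,Q_p\ell_1^{\kappa/\alpha_1}u,\qquad u\in\cD_1 .
\]
As above, $m_2/m_1$ satisfies Mikhlin's condition. The assertion follows because $\cD_1$ is a core.
\end{proof}

We record one consequence. Let $r_+$ denote restriction to $\R_+$, and let $e_+$ denote extension by zero.

\begin{cor}\label{low}
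Let $p$ be admissible and $0<\beta=\alpha b<1/p$.
\begin{enumerate}[\rm(a)]
\item $r_+$ maps $H^{\beta,p}(\R)$ into $\dom_p\ell^b$, and $\|\ell^br_+v\|_p\lesssim\||D|^\beta v\|_p$.
\item If moreover $\beta<\sigma+1/p$, then $e_+$ maps $\dom_p\ell^b$ into $H^{\beta,p}(\R)$, and $\||D|^\beta e_+u\|_p\lesssim\|\ell^bu\|_p$.
\end{enumerate}
\end{cor}

\begin{proof}
Multiplication by $\one_{\R_+}$ is bounded on $H^{\beta,p}(\R)$ for $0<\beta<1/p$; see \cite{Str67}. By scaling, it is also bounded for the homogeneous norm. Odd reflection then gives (a) and (b) for the Dirichlet Laplacian, for which $E=\{1,3,\dots\}$. Theorem~\ref{halfline}(c) with $\kappa=\beta$ transfers both statements to $\ell$.
\end{proof}

\section{Proof of the separation of variables (Theorem \ref{separation})}\label{s:separation}

Throughout this section $d\ge2$ and $p$ is admissible.

\subsection{The fibre operators}
For $\xi\in\R^{d-1}\setminus\{0\}$ we define operators in $L^2(\R_+)$ by
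\[
 B(\xi)=r_+\big((|\xi|^2+D_d^2)^{\alpha/2}-|D_d|^\alpha\big)e_+,\qquad L(\xi)=\ell+B(\xi).
\]
Note that $0\le B(\xi)\le|\xi|^\alpha$.

\begin{lem}\label{fibres}
\begin{enumerate}[\rm(a)]
\item There is $c_0>0$ such that $L(\xi)\ge c_0|\xi|^\alpha$.
\item The Fourier transform in $x'$ turns $L$ into $\int^\oplus L(\xi)\,d\xi$.
\item $|e^{-tL(\xi)}f|\le e^{-t\ell}|f|$ almost everywhere.
\item For every $\gamma$, the family $\{|\xi|^{|\gamma|-\alpha}\partial^\gamma B(\xi):\xi\ne0\}$ is $R$-bounded on $L^p(\R_+)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By scaling we may assume $|\xi|=1$. Fix $0<\beta<\min\{\alpha,1\}/2$. Corollary~\ref{low}(b) with $p=2$ gives $\||D|^\beta e_+u\|_2^2\lesssim\|\ell^{1/2}u\|_2^2+\|u\|_2^2$. The symbol $(1+\eta^2)^{\alpha/2}-|\eta|^\alpha$ is continuous and positive. Splitting the frequencies of $e_+u$ at $|\eta|=R$, we obtain
\[
 \|u\|_2^2\le CR^{-2\beta}\big(\|\ell^{1/2}u\|_2^2+\|u\|_2^2\big)+C_R\langle u,B(\xi)u\rangle .
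\]
Now take $R$ large.

(b) For test functions, in every dimension,
\[
 \langle u,Lu\rangle=\|(-\Delta)^{\alpha/4}u\|_{L^2(\R^d)}^2+(\lambda-\lambda_0)\|x_d^{-\alpha/2}u\|_2^2,
\]
where $\lambda_0=\cA_1/\alpha$ if $\alpha<2$ and $\lambda_0=0$ if $\alpha=2$. So the forms of $L$ and of the direct integral agree on $C_c^\infty(\R^d_+)$. By (a), the form of the direct integral is comparable to that of $\ell+|D'|^\alpha$. The latter has the core $C_c^\infty(\R^{d-1})\otimes C_c^\infty(\R_+)$, and (b) follows.

(c), (d) If $\alpha=2$, then $B(\xi)=|\xi|^2$ and $e^{-t\ell}$ preserves positivity, so both claims are clear. Let $\alpha<2$, and let $g_r$ be the Gaussian kernel of $e^{-rD^2}$ on $\R$. By subordination, $B(\xi)$ has the kernel $b_\xi(x-y)$, where
\begin{equation}\label{eq:b}
 b_\xi=c_\alpha\int_0^\infty(1-e^{-r|\xi|^2})\,g_r\,\frac{dr}{r^{1+\alpha/2}},\qquad c_\alpha=\frac{\alpha/2}{\Gamma(1-\alpha/2)} .
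\end{equation}
Without the factor $1-e^{-r|\xi|^2}$, the right side equals $j(x)=\cA_1|x|^{-1-\alpha}$. Hence $0\le b_\xi\le j$.

Let $q$ be the form of $L(\xi)$. For real $u\in C_c^\infty(\R_+)$,
\[
 q[u]-q[|u|]=4\iint(j-b_\xi)(x-y)\,u_+(x)u_-(y)\,dx\,dy\ge0 .
\]
By lower semicontinuity, $q[|u|]\le q[u]$ for all real $u$ in the form domain. The Beurling--Deny criterion shows that $e^{-tL(\xi)}$ preserves positivity, and the same argument applies to $e^{-t\ell}$. Thus
\[
 e^{-t\ell}-e^{-tL(\xi)}=\int_0^te^{-(t-r)\ell}B(\xi)e^{-rL(\xi)}\,dr
\]
preserves positivity as well. This proves (c).

Finally,
\[
 \int_0^\infty\big|\partial_\xi^\gamma(1-e^{-r|\xi|^2})\big|\,\frac{dr}{r^{1+\alpha/2}}\lesssim|\xi|^{\alpha-|\gamma|}.
\]
By \eqref{eq:b}, the operators in (d) are therefore dominated by a multiple of the Hardy--Littlewood maximal function. The Fefferman--Stein inequality gives (d).
\end{proof}

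\subsection{Tangential regularity}
Both $L$ and $\ell$ commute with translations in $x'$. We may therefore define the self-adjoint operators
\[
 G=L|D'|^{-\alpha},\quad A=\ell|D'|^{-\alpha}\quad\text{in }L^2(\R^d_+),\qquad J=|D_d||D'|^{-1}\quad\text{in }L^2(\R^d).
\]

\begin{prop}\label{tangential}
The operator $L$ is $p$-sectorial, and $\|(G+r)^{-1}\|_{p\to p}\lesssim(1+r)^{-1}$ for $r\ge0$.
\end{prop}

\begin{proof}
\emph{Step 1.} We show that, for some $\delta\in(0,1)$, the family
\begin{equation}\label{eq:decay}
 \{e^{\delta t|\xi|^\alpha}e^{-tL(\xi)}:\ t>0,\ \xi\ne0\}
\end{equation}
is $R$-bounded on $L^p(\R_+)$. The admissible exponents form an open interval containing $2$. So $\frac1p=\frac{1-\theta}q+\frac\theta2$ for some admissible $q$ and $\theta\in(0,1)$. For integers $n\ge0$ let
\[
 \mathcal T_n=\{e^{-tL(\xi)}:\ n\le t|\xi|^\alpha<n+1\}.
\]
On $L^q$, the $R$-bounds of these families are uniformly bounded, by Lemma~\ref{fibres}(c), Theorem~\ref{halfline}(a) and Lemma~\ref{calculus}. On $L^2$, they are at most $e^{-c_0n}$, by Lemma~\ref{fibres}(a). By interpolation, the $R$-bound of $\mathcal T_n$ on $L^p$ is $O(e^{-\theta c_0n})$. Summing over $n$ proves the claim for $\delta<\theta c_0$.

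\emph{Step 2.} For $r_0,r_1\ge0$ put
\[
 \tilde B(\xi)=B(\xi)+r_1|\xi|^\alpha,\quad R(\xi)=(\ell+\tilde B(\xi)+r_0)^{-1},\quad w(\xi)=r_0+(1+r_1)|\xi|^\alpha .
\]
All the following bounds are uniform in $r_0$ and $r_1$. The operator $w(\xi)R(\xi)$ is the integral of the operators \eqref{eq:decay} against the measure $w(\xi)e^{-t(r_0+(r_1+\delta)|\xi|^\alpha)}dt$, whose mass is at most $1/\delta$. Hence $\{w(\xi)R(\xi)\}$ is $R$-bounded. By Lemma~\ref{fibres}(d), so is $\{w(\xi)^{-1}|\xi|^{|\gamma|}\partial^\gamma\tilde B(\xi)\}$.

By the resolvent identity, $\partial^\gamma R$ is a linear combination of products
\[
 R\,(\partial^{\gamma_1}\tilde B)\,R\cdots(\partial^{\gamma_k}\tilde B)\,R,\qquad\gamma_1+\dots+\gamma_k=\gamma.
\]
Therefore $\{w(\xi)|\xi|^{|\gamma|}\partial^\gamma R(\xi)\}$ is $R$-bounded for each $\gamma$. The first assertion follows by applying Theorem~\ref{weis} to $r_0R(\xi)$ with $r_1=0$. The second follows by applying it to $(1+r_1)|\xi|^\alpha R(\xi)$ with $r_0=0$.
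\end{proof}

The imaginary powers $A^{it}=\ell^{it}|D'|^{-i\alpha t}$ and $J^{it}=|D_d|^{it}|D'|^{-it}$ grow polynomially on $L^p$. So Lemma~\ref{calculus} applies to $A$ and $J$. By Lemma~\ref{fibres}(b),
\begin{equation}\label{eq:GAK}
 G=A+K,\qquad K=r_+k(J)e_+,\qquad k(t)=(1+t^2)^{\alpha/2}-t^\alpha .
\end{equation}
The operator $K$ is bounded on $L^p$ by Lemma~\ref{calculus}. The Neumann series for $(A+K+r)^{-1}$, with $r$ large, shows that $G_p=A_p+K$.

\subsection{Localization in the tangential frequency}\label{s:local}
Let $X_0$ be the space of $L^p$ functions whose Fourier transform in $x'$ is supported in a compact subset of $\R^{d-1}\setminus\{0\}$. Every power of $|D'|$ is a bijection of $X_0$.

Let $(T,\tilde T,\theta)$ be one of the triples $(L,G,\alpha)$, $(\ell,A,\alpha)$ and $(|D_d|,J,1)$, and let $\phi\in C_c^\infty(\R^{d-1}\setminus\{0\})$. By the spectral theorem, the map
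\[
 (u,f)\mapsto\big(|D'|^{\theta a}\phi(D')u,\ \phi(D')f\big)
\]
sends the $L^2$ graph of $T^a$ into that of $\tilde T^a$. With $-\theta$ in place of $\theta$, it maps in the opposite direction. Both maps are bounded on $L^p\times L^p$, so by \eqref{eq:graph} the same holds for the $L^p$ graphs. Thus, for $u\in X_0$ and $a>0$,
\begin{equation}\label{eq:transfer}
 u\in\dom_pT^a\iff|D'|^{\theta a}u\in\dom_p\tilde T^a,\qquad\text{and then }\ T^au=\tilde T^a|D'|^{\theta a}u .
\end{equation}

Let $\chi\in C_c^\infty(\R^{d-1})$ equal $1$ near $0$, and put $\Pi_n=\chi(D'/n)-\chi(nD')$. These operators map $L^p$ into $X_0$, converge strongly to the identity, and commute with all the operators above. Hence inclusions of domains that come with a graph norm estimate extend from $X_0$ to $L^p$. One applies the estimate to $(\Pi_n-\Pi_m)u$ and uses closedness.

\subsection{Powers of $G$}
Write $Y_b=\dom_pA^b$.

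\begin{lem}\label{invariance}
If $\alpha<2$ and $0<\beta=\alpha b<1/p$, then $KY_b\subset Y_b$.
\end{lem}

\begin{proof}
Let $Z=\dom_pJ^\beta$. We integrate the estimates of Corollary~\ref{low} over $x'$ and apply Subsection~\ref{s:local}. This gives $r_+Z\subset Y_b$, and also $e_+Y_b\subset Z$ if $\sigma\ge0$.

If $\alpha\ge1$, then $\sigma\ge0$, and the claim follows from $k(J)Z\subset Z$.

If $\alpha<1$, then $\beta<1<2-\alpha$. Since $k(t)$ is a symbol of order $\alpha-2$ at infinity, Lemma~\ref{calculus} shows that $J^\beta k(J)$ is bounded on $L^p$. So $k(J)$ maps all of $L^p$ into $Z$, and the claim follows again.
\end{proof}

\begin{prop}\label{powers}
If $a>0$ and $\alpha a-1/p<M$, then $\dom_pG^a=Y_a$ and $\|G^av\|_p\simeq\|A^av\|_p+\|v\|_p$.
\end{prop}

\begin{proof}
Since $G_p$ is invertible, the norm equivalence follows from the equality of the domains and the closed graph theorem. If $\alpha=2$, then $G=A+1$ and the domains agree for all $a$.

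Let $\alpha<2$. The case $a=1$ is \eqref{eq:GAK}. For $0<a<1$, Balakrishnan's formula gives, on the common core $Y_1$,
\[
 G^a-(A+1)^a=\frac{\sin\pi a}\pi\int_0^\infty r^a(G+r)^{-1}(K-1)(A+1+r)^{-1}\,dr .
\]
By Proposition~\ref{tangential}, the integrand has norm $\lesssim r^a(1+r)^{-2}$ on $L^p$. So the difference is bounded and the domains agree.

For $a>1$ we use induction on $\lceil a\rceil$. Write $a=b+1$. The hypothesis means that $\alpha b<1/p$, and $\dom_pG^b=Y_b$ by induction. By \eqref{eq:iterate},
\begin{align*}
 \dom_pG^a&=\{v\in Y_1\cap Y_b:\ Av+Kv\in Y_b\},\\
 Y_a&=\{v\in Y_1\cap Y_b:\ Av\in Y_b\}.
\end{align*}
These spaces coincide by Lemma~\ref{invariance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{separation}]
Sectoriality was shown in Proposition~\ref{tangential}. Let $u\in X_0$ and $v=|D'|^\kappa u$. By \eqref{eq:transfer} and Proposition~\ref{powers}, $u$ lies in $\dom_pL^a$ if and only if it lies in $\dom_p\ell^a$. In that case
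\[
 \|L^au\|_p=\|G^av\|_p\simeq\|A^av\|_p+\|v\|_p=\|\ell^au\|_p+\||D'|^\kappa u\|_p .
\]
The general case follows by approximation with $\Pi_n$, as in Subsection~\ref{s:local}.
\end{proof}

\section{Proof of the necessity of the standing assumptions (Proposition \ref{sharp})}\label{s:sharp}

(a) If $p$ is not admissible, then $-\frac12<\sigma<0$. Put $q=-1/\sigma\in(2,\infty)$, and suppose that $(1+L)^{-1}$ is bounded on $L^p$. By duality and interpolation with $L^2$, it is bounded on $L^q$.

If $d\ge2$, dilating in $x'$ shows that the multipliers $(1+L(\epsilon\xi))^{-1}$ all have the same norm on $L^q$. As $\epsilon\to0$, they converge strongly in $L^2$ to $(1+\ell)^{-1}$. So, for every $d$, the operator $(1+\ell)^{-1}$ is bounded on $L^q(\R_+)$.

By \eqref{eq:D} and \eqref{eq:asympt}, a function $\cH\varphi\in\cD$ lies in $L^q$ if and only if $\int x^\sigma\varphi\,dx=0$. Choose $\varphi\in C_c^\infty(\R_+)$ with
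\[
 \int x^\sigma\varphi\,dx=0\ne\int x^\sigma(1+x^\alpha)^{-1}\varphi\,dx.
\]
Then $\cH\varphi\in L^2\cap L^q$, but $(1+\ell)^{-1}\cH\varphi\notin L^q$ by Proposition~\ref{diag}. This is a contradiction.

\medskip
(b) Since the domains decrease, we may assume $\tau=\alpha$. Then $a=1+b$ with $\alpha b=1/p$. Suppose that $u\in C_c^\infty(\R^d_+)\cap\dom_pL^a$ is nonnegative and nonzero. By \eqref{eq:iterate} and Theorem~\ref{separation}, we have $Lu\in\dom_pL^b\subset\dom_p\ell^b$. So $f=(Lu)(x',\cdot)$ lies in $\dom_p\ell^b$ for almost every $x'$; if $d=1$, we take $f=Lu$.

The function $Lu$ is smooth in $\R^d_+$, and outside the support of $u$ it is given by
\[
 Lu(x)=-\cA_d\int\frac{u(y)}{|x-y|^{d+\alpha}}\,dy .
\]
Hence $f$ is smooth on $[0,\infty)$, $f(0)<0$, and $f^{(n)}(x)=O(x^{-1-n})$ at infinity for every $n$. Integration by parts gives the continuation
\[
 \cM f(z)=\frac1{z(z-1)\cdots(z-n+1)}\int_0^\infty x^{n-z-1}f^{(n)}(x)\,dx,\qquad-1<\re z<n .
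\]
Thus $f\in\cC_p$, and $\cM f$ has a pole at $0$. Since $0\notin E_\lambda$, we have $W(0)\ne0$. So $W\cM f$ has a pole at $0=\alpha b-1/p$, which contradicts Lemma~\ref{domain}. \qed

\begin{thebibliography}{KMVZZ18}

\bibitem[BBC03]{BBC03} K.~Bogdan, K.~Burdzy, and Z.-Q.~Chen. Censored stable processes. \emph{Probab. Theory Related Fields}, 127:89--152, 2003.

\bibitem[BD11]{BD11} K.~Bogdan and B.~Dyda. The best constant in a fractional Hardy inequality. \emph{Math. Nachr.}, 284:629--638, 2011.

\bibitem[BD23]{BD23} T.~A.~Bui and P.~D'Ancona. Generalized Hardy operators. \emph{Nonlinearity}, 36:171--198, 2023.

\bibitem[BM26]{BM26} T.~A.~Bui and K.~Merz. Equivalence of Sobolev norms in Lebesgue spaces for Hardy operators in a half-space. arXiv:2309.02928, version of April 17, 2026.

\bibitem[CP01]{CP01} Ph.~Cl\'ement and J.~Pr\"uss. An operator-valued transference principle and maximal regularity on vector-valued $L_p$-spaces. In \emph{Evolution Equations and Their Applications in Physical and Life Sciences}, pages 67--87. Dekker, 2001.

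\bibitem[CW77]{CW77} R.~R.~Coifman and G.~Weiss. \emph{Transference Methods in Analysis}. CBMS Regional Conference Series 31. Amer. Math. Soc., 1977.

\bibitem[DG21]{DG21} J.~Derezi\'nski and V.~Georgescu. On the domains of Bessel operators. \emph{Ann. Henri Poincar\'e}, 22, 2021. arXiv:2101.01001.

\bibitem[FM23]{FM23} R.~L.~Frank and K.~Merz. On Sobolev norms involving Hardy operators in a half-space. \emph{J. Funct. Anal.}, 285:110104, 2023.

\bibitem[FMS21]{FMS21} R.~L.~Frank, K.~Merz, and H.~Siedentop. Equivalence of Sobolev norms involving generalized Hardy operators. \emph{Int. Math. Res. Not.}, 2021(3):2284--2303, 2021.

\bibitem[Haa06]{Haa06} M.~Haase. \emph{The Functional Calculus for Sectorial Operators}. Birkh\"auser, 2006.

\bibitem[JM25]{JM25} T.~Jakubowski and P.~Maciocha. Heat kernel estimates of fractional Schr\"odinger operators with Hardy potential on half-line. \emph{Potential Anal.}, 63:125--146, 2025.

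\bibitem[KK18]{KK18} A.~Kuznetsov and M.~Kwa\'snicki. Spectral analysis of stable processes on the positive half-line. \emph{Electron. J. Probab.}, 23, 2018. arXiv:1509.06435.

\bibitem[KMVZZ18]{KMVZZ18} R.~Killip, C.~Miao, M.~Visan, J.~Zhang, and J.~Zheng. Sobolev spaces adapted to the Schr\"odinger operator with inverse-square potential. \emph{Math. Z.}, 288:1273--1298, 2018.

\bibitem[KSSY22]{KSSY22} S.~Khomrutai, A.~Schikorra, A.~Seesanea, and S.~Yeepo. Global tangential Calder\'on--Zygmund type estimates for the regional fractional Laplacian. arXiv:2209.07939, 2022.

\bibitem[Mer21]{Mer21} K.~Merz. On scales of Sobolev spaces associated to generalized Hardy operators. \emph{Math. Z.}, 299:101--121, 2021.

\bibitem[MNS22]{MNS22} G.~Metafune, L.~Negro, and C.~Spina. $L^p$ estimates for the Caffarelli--Silvestre extension operators. \emph{J. Differential Equations}, 316, 2022. arXiv:2103.10314.

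\bibitem[MSS15]{MSS15} G.~Metafune, M.~Sobajima, and C.~Spina. Weighted Calder\'on--Zygmund and Rellich inequalities in $L^p$. \emph{Math. Ann.}, 361, 2015. arXiv:1309.1302.

\bibitem[MSZ23]{MSZ23} C.~Miao, X.~Su, and J.~Zheng. The $W^{s,p}$-boundedness of stationary wave operators for the Schr\"odinger operator with inverse-square potential. \emph{Trans. Amer. Math. Soc.}, 376:1739--1797, 2023.

\bibitem[PS18]{PS18} P.~Patie and M.~Savov. Bernstein-gamma functions and exponential functionals of L\'evy processes. \emph{Electron. J. Probab.}, 23, 2018. arXiv:1604.05960.

\bibitem[PS23]{PS23} P.~Patie and R.~Sarkar. Weak similarity orbit of (log)-self-similar Markov semigroups on the Euclidean space. arXiv:2301.06656, 2023.

\bibitem[SSV12]{SSV12} R.~L.~Schilling, R.~Song, and Z.~Vondra\v{c}ek. \emph{Bernstein Functions}. De Gruyter, second edition, 2012.

\bibitem[Str67]{Str67} R.~S.~Strichartz. Multipliers on fractional Sobolev spaces. \emph{J. Math. Mech.}, 16:1031--1060, 1967.

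\bibitem[\v{S}W07]{SW07} \v{Z}.~\v{S}trkalj and L.~Weis. On operator-valued Fourier multiplier theorems. \emph{Trans. Amer. Math. Soc.}, 359:3529--3547, 2007.

\bibitem[Wei01]{Wei01} L.~Weis. Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity. \emph{Math. Ann.}, 319:735--758, 2001.

\bibitem[XYZ26]{XYZ26} Y.~Xiong, X.~Yao, and J.~Zhang. Intertwining operators for relativistic Hardy operators and applications. arXiv:2611.37070, 2026.

\end{thebibliography}

\end{document}
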